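\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\osc}{\operatorname{osc}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\begin{document}

\title[Chern--Ricci flow at infinite time]{Chern--Ricci flow: slow decay of scalar curvature and type II singularities at infinite time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Song--Tian estimate $|R|\le C/t$ for immortal solutions of the K\"ahler--Ricci flow does not extend to immortal solutions of the Chern--Ricci flow. In each complex dimension $n\ge4$ we construct a compact balanced manifold on which every solution exists for all time and has, along a divisor, scalar curvature of exact order $t^{-1/2}$ in time average. We also prove that the full curvature of every solution is unbounded as $t\to+\infty$.
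\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

Let $(X,\omega_0)$ be a compact Hermitian manifold of complex dimension $n$. If $\omega=i g_{j\bar k}\,dz^j\wedge d\bar z^k$ is a Hermitian metric on $X$, its Chern--Ricci form and its Chern scalar curvature are
$$\Ric(\omega)=-\ddb\log\det (g_{j\bar k}),\qquad R=\operatorname{tr}_\omega\Ric(\omega).$$

Gill \cite{G} and Tosatti and Weinkove \cite{TW} introduced the {\em Chern--Ricci flow}
\begin{equation}\label{eq-crf}
\frac{\partial\omega}{\partial t}=-\Ric(\omega),\qquad \omega(0)=\omega_0
\end{equation}
as an extension of the K\"ahler--Ricci flow to arbitrary complex manifolds. By \cite{TW}, its maximal existence time is
\begin{equation}\label{eq-T}
T=\sup\big\{t>0\,:\,\omega_0-t\Ric(\omega_0)+\ddb\psi>0\ \text{ for some }\psi\in C^\infty(X)\big\}.
\end{equation}
In particular the solution is {\em immortal}, that is $T=+\infty$, exactly when the canonical bundle $K_X$ is nef.

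When $\omega_0$ is K\"ahler, the basic curvature estimate for immortal solutions is
\begin{equation}\label{eq-ST}
\sup_X|R(\cdot,t)|\le \frac Ct .
\end{equation}
Zhang \cite{Z} proved it on minimal manifolds of general type. Song and Tian \cite{ST} proved it whenever $K_X$ is semiample, which according to abundance is always the case. It holds even though $t\,|\Rm|$ is often unbounded, see Tosatti and Zhang \cite{TZ}. The corresponding bound at finite time singularities of the K\"ahler--Ricci flow was recently obtained by Jian and Song \cite{JS}.

In the Hermitian case, the known results point in the same direction. The flow converges smoothly if the first Bott--Chern class vanishes \cite{G}, and $\omega(t)/t$ converges smoothly if $K_X$ is ample \cite{TW}. For Gauduchon metrics on elliptic bundles over curves of genus at least two, Tosatti, Weinkove and Yang \cite{TWY} showed that $-Ct^{-1}\le R\le Ct^{-1/2}$. Angella and Tosatti \cite{AT} obtained $|\Rm|\le C/t$ on Inoue surfaces and on non-K\"ahler properly elliptic surfaces, for initial metrics in certain $\partial\bar\partial$-classes. Wondo \cite{Wo} showed that bounds on the normalized curvature and torsion pass from one solution to all others in the same $\partial\bar\partial$-class. See also Sun \cite{Su} for manifolds of general type, and \cite[Section 7]{TW2} for a survey of infinite time singularities. As far as we know, it has remained open whether \eqref{eq-ST} holds for every immortal solution of \eqref{eq-crf}.

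In this paper we show that it does not, and that it can fail for {\em all} initial metrics at once. For each $n\ge4$ we construct a compact balanced manifold $X$ of dimension $n$ with $K_X$ nef, and a divisor $D\subset X$. In Theorem \ref{thm-scalar} we prove that every solution of \eqref{eq-crf} on $X$ satisfies
\begin{equation}\label{eq-main}
c\,\sqrt t\ \le\ \int_0^tR(x,\tau)\,d\tau\ \le\ C\,\sqrt t,\qquad x\in D,\quad t\gg1,
\end{equation}
with positive constants $c,C$, while the same integral is $O(\log t)$ at each point outside $D$. In Theorem \ref{thm-curv} we treat the Chern--Ricci curvature and the full Chern curvature $\Rm$. Altogether, every solution satisfies
$$\limsup_{t\to+\infty}\ t^{1/2}\sup_XR>0,\qquad \limsup_{t\to+\infty}\ \sup_X|\Ric|>0,\qquad \limsup_{t\to+\infty}\ t^{-1/2}\sup_X|\Rm|>0 .$$
For a family of solutions which remain balanced, and hence Gauduchon, we have moreover $\sup_X|\Rm|\ge e^{c\sqrt t}$ for all large $t$.

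The strategy is taken from the work of Choi and Daskalopoulos \cite{CD} on the non-compact Yamabe flow, who relate it to an idea of Hamel and Roques \cite{HR}. An upper bound on $R$ integrates, at each fixed point, to a lower bound on the volume element. One contradicts this bound by comparing the solution with a family of barriers which decay arbitrarily fast. In \cite{CD} the barriers are solitons, and the comparison is made possible by a slow tail of the initial metric. A compact manifold has no spatial infinity at which to place a tail, and we use instead the punctured neighborhood of a nodal curve $\Gamma$ in a rational surface $S$. The normal bundle of $\Gamma$ is flat but not unitary, so the level curves of its local defining functions spiral into $\Gamma$. Along these spirals the logarithmic distance to $\Gamma$ grows only like the square root of the conformal length. This slow growth is the origin of the rate \eqref{eq-main}.

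In Section \ref{sec-barriers} we construct the barriers near $\Gamma$. Such neighborhoods were studied by Ueda \cite{U}, who found the critical growth of plurisubharmonic functions on them, and our function $Q$ below is essentially his. Koike \cite{Ko} showed that the nef line bundle $\OO(\Gamma)$ is not semipositive. We need a sharp quantitative version of this fact, which we obtain by adding a second function $P$ of cubic growth.

In Section \ref{sec-long} we collect the estimates which relate the potential of an immortal solution to its scalar curvature.

Finally, in Section \ref{sec-examples} we build a manifold $X$ over $S$ whose canonical bundle is the pull-back of $\OO(\Gamma)$, and we prove the two theorems. The construction uses a double cover and the non-K\"ahler torus fibrations of Blanchard \cite{Bl}. This device is due to Wilson \cite{Wi}, who used it to produce a canonical ring which is not finitely generated.

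\section{Barriers Near a Nodal Curve}\label{sec-barriers}

In this section we determine how negative the potentials of a certain family of K\"ahler classes must be. The flow plays no role here.

\begin{notation}
For a real $(1,1)$-form $\alpha$ and a $(1,0)$-vector $\xi$ we write $\alpha(\xi)=-i\alpha(\xi,\bar\xi)$. A function $\psi$ is called $\alpha$-psh if it is locally the sum of a smooth and a plurisubharmonic function and $\alpha+\ddb\psi\ge0$ as a current. The letters $c,C$ denote positive constants which do not depend on $t$ and may change from line to line.
\end{notation}

An $\alpha$-psh function $\psi$ has the following property, for every $C^2$ function $\Psi$:
\begin{equation}\label{eq-test}
\text{if $\psi-\Psi$ has a finite local maximum at $x$, then $\alpha+\ddb\Psi\ge0$ at $x$.}
\end{equation}
Conversely, if $\alpha$ is closed, then a bounded upper semicontinuous function which satisfies \eqref{eq-test} is $\alpha$-psh. This is the viscosity characterization of plurisubharmonic functions, see \cite[Section 1]{EGZ}.

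Take an irreducible plane cubic with a node $o$, and nine distinct smooth points $p_1,\dots,p_9$ on it, no three of them collinear. Let $S$ be the blow-up of $\PP^2$ at these points, let $\Gamma$ be the strict transform of the cubic, and set
$$L:=\OO(\Gamma)=K_S^{-1}.$$
Since $\Gamma$ is irreducible and $\Gamma^2=0$, the line bundle $L$ is nef. Let $z$ be a coordinate on the normalization $\PP^1\to\Gamma$ for which $0$ and $\infty$ are mapped to $o$. The pull-back of $L$ to $\PP^1$ has a nowhere vanishing holomorphic section $e$, and
$$e(0)=\lambda\, e(\infty)\quad\text{in } L_o,\qquad\text{for some }\lambda\in\CC^*.$$
As $L|_\Gamma=\OO(3)(-p_1-\dots-p_9)$, moving $p_9$ from $z$ to $z'$ multiplies $\lambda$ by $(z'/z)^{\pm1}$. We may therefore choose the points so that $|\lambda|\neq1$. After replacing $z$ by $1/z$ if necessary, we have
$$M:=-\log|\lambda|^2>0.$$

We fix a K\"ahler form $\omega_S$ in an ample class, a section $s$ of $L$ with divisor $\Gamma$, and a smooth metric on $L$ with $|s|\le1$. Its curvature form is denoted by $\theta$, so that $\theta=-\ddb\log|s|^2$ on $S\setminus\Gamma$.

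\begin{lemma}\label{lem-charts}
For some small $\delta,\delta'>0$, the curve $\Gamma$ is covered by two holomorphic charts
$$U_0=\{|x|<2\delta,\ |y|<2\delta\},\qquad U_1=\{\delta/2<|z|<2/\delta,\ |\sigma|<\delta'\},$$
in which $\Gamma=\{xy=0\}$ and $\Gamma=\{\sigma=0\}$ respectively. Near $\Gamma$, their intersection consists of two pieces $O_1$ and $O_2$, and
\begin{equation}\label{eq-trans}
\begin{aligned}
z&=x\,(1+O(\sigma)), & \sigma&=xy\,(1+O(\sigma)) &&\text{on } O_1,\\
z&=y^{-1}(1+O(\sigma)),\quad & \sigma&=\lambda\, xy\,(1+O(\sigma))\quad &&\text{on } O_2.
\end{aligned}
\end{equation}
Here each $O(\sigma)$ is a holomorphic function which vanishes on $\Gamma$.
\end{lemma}

\begin{proof}
Choose coordinates at $o$ such that $\Gamma=\{xy=0\}$, with $x=z$ on the branch $\{y=0\}$ and $y=1/z$ on the branch $\{x=0\}$. Since $e(0)=\lambda e(\infty)$, there is a holomorphic frame $e_0$ of $L$ near $o$ which equals $e$ on the first branch and $\lambda e$ on the second. Write $s=xy\,\gamma(x,y)\,e_0$. Multiplying $e$ by a constant, we may assume that $\gamma(0,0)=1$. Replace $x$ by $x\gamma(0,y)$ and $y$ by $y\gamma(x,0)$. This preserves the normalization on the two branches, and the new function $\gamma$ equals $1$ on $\Gamma$. We absorb it into $e_0$, so that $s=xy\,e_0$.

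The curve $\Gamma\setminus\{o\}\cong\CC^*$ has a Stein neighborhood in $S\setminus\{o\}$, by \cite{Si}. On it, $z$ extends to a holomorphic function and $e$ extends to a holomorphic section $e_1$ of $L$. Define $\sigma$ by $s=\sigma e_1$. Then $(z,\sigma)$ are coordinates near any compact annulus in $\CC^*$. The relations \eqref{eq-trans} follow, since $e_0=e_1$ along $\Gamma\cap O_1$ and $e_0=\lambda e_1$ along $\Gamma\cap O_2$.
\end{proof}

On $U_0\setminus\Gamma$ and $U_1\setminus\Gamma$ we introduce the pluriharmonic functions
$$\zeta_0=\frac{\log|x|^2}{M},\quad v_0=-\frac{\log|xy|^2}{M}-\frac12,\qquad \zeta_1=\frac{\log|z|^2}{M},\quad v_1=-\frac{\log|\sigma|^2}{M}-\frac12 .$$
Up to errors $O(|\sigma|)$, \eqref{eq-trans} says that $(\zeta_0,v_0)=(\zeta_1,v_1)$ on $O_1$ and $(\zeta_0,v_0)=\mathcal A(\zeta_1,v_1)$ on $O_2$, where
$$\mathcal A(\zeta,v):=\big(\zeta-v+\tfrac12,\ v-1\big).$$
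A direct calculation shows that the polynomials
$$\hat Q(\zeta,v)=v^2-2\zeta,\qquad \hat P(\zeta,v)=\frac{v^3}{3}-\zeta v-\frac\zeta2-\frac v{12}$$
satisfy
\begin{equation}\label{eq-cocycle}
\hat Q\circ\mathcal A=\hat Q,\qquad \hat P\circ\mathcal A=\hat P+\zeta .
\end{equation}
Consider also the smooth functions
$$g_0=\frac1M\log\big((1+|x|^2)(1+|y|^2)\big)\ \text{ on }U_0,\qquad g_1=\frac1M\log(1+|z|^2)\ \text{ on }U_1 .$$
Up to errors $O(|\sigma|)$, we have $g_1=g_0$ on $O_1$ and $g_1=g_0+\zeta_1$ on $O_2$. We set
$$Q_j:=\hat Q(\zeta_j,v_j),\qquad P_j:=\hat P(\zeta_j,v_j)+g_j,\qquad j=0,1.$$

Let us call a function on a subset of $U_1\setminus\Gamma$ {\em negligible} if, for some $m$, it is $O(v_1^m|\sigma|)$ as $\sigma\to0$, together with its derivatives of order at most two with respect to $z\partial_z$, $\sigma\partial_\sigma$ and their conjugates. All the errors above are negligible. Hence, by \eqref{eq-cocycle}, so are $Q_0-Q_1$ and $P_0-P_1$ on $O_1\cup O_2$.

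Let $\vartheta=\vartheta(|z|)$ be a cutoff function on $U_1$ which is supported in $\{\delta\le|z|\le1/\delta\}$ and equals $1$ on $\{3\delta/2\le|z|\le2/(3\delta)\}$. On a small punctured neighborhood of $\Gamma$ we define
$$Q:=\vartheta Q_1+(1-\vartheta)Q_0,\qquad P:=\vartheta P_1+(1-\vartheta)P_0,\qquad \rho:=\sqrt Q .$$

\begin{prop}[Barrier construction]\label{prop-barrier}
There are positive constants $c_0$, $C_0$ and $\rho_*$ such that the following hold on $\{\rho\ge\rho_*\}$.
\begin{enumerate}
\item[(a)] We have
$$-\log|s|^2=M\rho+O(1),\qquad P=\frac{\rho^3}3-\frac{\rho}{12}-k,$$
where $-C\rho\le k\le C$, and $k$ is bounded outside any neighborhood of $o$. In particular $0\le P\le\rho^3$.
\item[(b)] At each point there is a $(1,0)$-vector $\xi$ with
$$\omega_S(\xi)=1,\qquad \ddb P\,(\xi)\ge c_0,\qquad |\ddb Q\,(\xi)|\le e^{-M\rho/4}.$$
\item[(c)] For every $W\ge\rho_*$, the function
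$$H_W:=\tfrac13\,(Q+W^2)^{3/2}-P$$
satisfies $\ddb H_W\ge-C_0\,\omega_S$ on $\{\rho\ge W\}$.
\end{enumerate}
\end{prop}

\begin{proof}
Outside the support of $\vartheta$ we work in $U_0$, where $Q=Q_0$ and $P=P_0$ exactly. On the support of $\vartheta$ we work in $U_1$, where $Q-Q_1$ and $P-P_1$ are negligible. We drop the index from $\zeta_j,v_j$.

(a) In $U_1$ the function $\zeta$ is bounded, and in $U_0$ we have $-v-\frac12<\zeta<0$. In both charts, therefore, $\rho=v+O(1)$, which gives the first assertion. By Taylor's formula,
$$\frac{\rho^3}{3}=\frac{v^3}3-\zeta v+\frac{\zeta^2}{2v}+O(1),\qquad\text{and so}\qquad k=\frac{\zeta(\zeta+v)}{2v}+O(1).$$
This yields $-C\rho\le k\le C$. Outside a neighborhood of $o$, at each point one of $\zeta$ and $\zeta+v$ is bounded by a fixed constant, so $k$ is bounded there.

(b) Take $\xi$ proportional to $x\partial_x-y\partial_y$ in $U_0$ and to $z\partial_z$ in $U_1$. Then $\partial v(\xi)=0$. Since $\zeta,v$ are pluriharmonic and $\hat P,\hat Q$ are affine in $\zeta$, both $\ddb\hat P(\zeta,v)$ and $\ddb\hat Q(\zeta,v)$ vanish on $\xi$. On the other hand $\ddb g_j(\xi)\ge c\,\omega_S(\xi)$. There are no other terms in $U_0$. In $U_1$ the length of $z\partial_z$ is bounded below, so the negligible terms contribute $O(\rho^me^{-M\rho/2})$.

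(c) Set $r=(v^2-2\zeta+W^2)^{1/2}$ and $\hat H=r^3/3-\hat P$. We compute
$$\hat H_{\zeta\zeta}=\frac1r,\qquad \hat H_{\zeta v}=\frac{r-v}{r},\qquad \hat H_{vv}=\frac{(r-v)^2}{r}.$$
Hence
\begin{equation}\label{eq-rankone}
\ddb\hat H=\frac ir\,\big(\partial\zeta+(r-v)\,\partial v\big)\wedge\big(\bar\partial\zeta+(r-v)\,\bar\partial v\big)\ge0 .
\end{equation}
Outside the support of $\vartheta$ we have $H_W=\hat H-g_0$, and (c) follows because $g_0$ is smooth.

On the support of $\vartheta$ we have $H_W=\hat H-g_1+\mathcal E$, where $\mathcal E$ is negligible, uniformly for $W\le\rho$. There $\zeta$ is bounded and $i\partial\zeta\wedge\bar\partial\zeta\le C\omega_S$. If $\rho_*$ is large, then $r\le2\rho$ and $r-v=(W^2-2\zeta)/(r+v)\ge1/\rho$. Thus \eqref{eq-rankone} implies that
$$i\partial v\wedge\bar\partial v\le C\rho^3\,(\ddb\hat H+\omega_S).$$
It follows that, for $\rho_*$ large,
$$\ddb\mathcal E\ge-C\rho^me^{-M\rho/2}\,\big(i\partial\zeta\wedge\bar\partial\zeta+i\partial v\wedge\bar\partial v\big)\ge-(\ddb\hat H+\omega_S).$$
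We conclude that $\ddb H_W\ge-\ddb g_1-\omega_S\ge-C_0\,\omega_S$.
\end{proof}

We can now prove the main result of this section.

\begin{prop}\label{prop-depth}
There are positive constants $c_1,C_1,t_1$ such that the following hold for all $a>0$ and $t\ge t_1a$.
\begin{enumerate}
\item[(i)] Every $(a\omega_S+t\theta)$-psh function $\psi$ on $S$ satisfies
$$\psi\le\sup_S\psi-c_1\,a^{-1/2}\,t^{3/2}\qquad\text{on }\Gamma.$$
\item[(ii)] There is an $(a\omega_S+t\theta)$-psh function $\psi$ on $S$ with
$$-C_1\,a^{-1/2}\,t^{3/2}\le\psi\le0.$$
\end{enumerate}
\end{prop}

\begin{proof}
Dividing by $a$, we may assume that $a=1$ and that $t$ is large.

(i) Normalize $\sup_S\psi=0$. The function $u:=\psi-t\log|s|^2$ is $\omega_S$-psh on $S\setminus\Gamma$, and $u\le Mt\rho+Ct$ on $\{\rho\ge\rho_*\}$. On the compact region
$$\mathcal R:=\big\{(4/M)\log t\le\rho\le\sqrt t\,\big\}$$
we compare $u$ with the barrier
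$$\Psi:=\Lambda\sqrt t\;Q-b\,P,\qquad b:=3/c_0,\quad \Lambda:=b+M .$$
On $\mathcal R$ we have $\Lambda\sqrt t\,e^{-M\rho/4}\le\Lambda/\sqrt t\le1$. Hence the vector $\xi$ of Proposition \ref{prop-barrier}(b) satisfies
$$(\omega_S+\ddb\Psi)(\xi)\le1+1-3<0 .$$
By \eqref{eq-test}, the maximum of $u-\Psi$ over $\mathcal R$ is attained where $\rho=(4/M)\log t$ or $\rho=\sqrt t$. Since $0\le P\le\rho^3\le\sqrt t\,\rho^2$ on $\mathcal R$, we have
$$M\sqrt t\,\rho^2\le\Psi\le\Lambda\sqrt t\,\rho^2 .$$
Thus $u-\Psi\le Ct\log t$ on both of these level sets, and so on all of $\mathcal R$. This means that
$$\psi\le-Mt\rho+\Lambda\sqrt t\,\rho^2+Ct\log t\qquad\text{on }\mathcal R.$$
Setting $\rho_1:=M\sqrt t/(2\Lambda)$, we obtain
\begin{equation}\label{eq-shell}
\psi\le-\frac{M^2}{4\Lambda}\,t^{3/2}+Ct\log t\qquad\text{on }\{\rho=\rho_1\}.
\end{equation}

Each point of $\Gamma$ is the center of a coordinate disc whose boundary lies in a fixed compact subset of $S\setminus\Gamma$. Indeed, for the points of $\Gamma\cap U_0$ with $|x|+|y|\le2\delta/3$ we take $w\mapsto(x+w,y+w)$, $|w|\le\delta$, and for the remaining points we take $w\mapsto(z,w)$, $|w|\le\delta'/2$, in $U_1$. On these discs $\psi+Ct|w|^2$ is subharmonic or identically $-\infty$. The part of the disc which lies in $\Gamma\cup\{\rho>\rho_1\}$ is open and relatively compact, and $\rho=\rho_1$ on its boundary. By the maximum principle, \eqref{eq-shell} also holds on $\Gamma$, with a larger $C$. This proves (i).

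(ii) Define $W$ by $W^2/2+1/12=C_0Mt$, so that $W$ is comparable to $\sqrt t$. The function
$$\rho\mapsto\tfrac13(\rho^2+W^2)^{3/2}-\tfrac13\rho^3-\tfrac12W^2\rho$$
decreases from $W^3/3$ to $0$ on $[0,\infty)$. Therefore Proposition \ref{prop-barrier}(a) gives
\begin{equation}\label{eq-tail}
C_0^{-1}H_W=Mt\rho+C_0^{-1}k+O(t^{3/2})\qquad\text{on }\{\rho\ge W\}.
\end{equation}
Choose $C'$, independent of $t$, so that $C_0^{-1}H_W<C't^{3/2}$ on $\{W\le\rho\le2W\}$. Let
$$u:=\max\big(0,\ C_0^{-1}H_W-C't^{3/2}\big)\quad\text{on }\{\rho\ge W\},$$
and let $u:=0$ on the rest of $S\setminus\Gamma$. By Proposition \ref{prop-barrier}(c), $u$ is $\omega_S$-psh. Hence $\psi:=u+t\log|s|^2$ is $(\omega_S+t\theta)$-psh on $S\setminus\Gamma$. By \eqref{eq-tail} and the properties of $k$, we have $\psi\le Ct^{3/2}$ everywhere, and $\psi\ge-Ct^{3/2}$ outside $\{|x|,|y|<\delta\}$.

In $U_0$ the function $\log|e_0|^2$ is bounded and $\theta+\ddb\log|e_0|^2=0$. There we replace $\psi$ by
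$$\max\big(\psi,\ t\log|e_0|^2-C''t^{3/2}\big).$$
If $C''$ is large, this does not change $\psi$ outside $\{|x|,|y|<\delta\}$. The new function is $(\omega_S+t\theta)$-psh on $S\setminus\Gamma$ and bounded by $Ct^{3/2}$ in absolute value, so it extends across $\Gamma$ with the same properties. Subtracting its supremum, we obtain (ii).
\end{proof}

\section{Long Time Estimates}\label{sec-long}

In this section $\omega(t)$ is an immortal solution of \eqref{eq-crf} on an arbitrary compact complex manifold $X$ of dimension $n$. Fix a smooth volume form $\Omega$ and set
$$\theta_X:=\ddb\log\Omega,\qquad \varphi(x,t):=\int_0^t\log\frac{\omega^n}{\Omega}(x,\tau)\,d\tau .$$
Then $\theta_X$ is the curvature of the metric which $\Omega$ defines on $K_X$, and \eqref{eq-crf} becomes
\begin{equation}\label{eq-ma}
\omega(t)=\omega_0+t\theta_X+\ddb\varphi,\qquad \dot\varphi=\log\frac{\omega^n}{\Omega}.
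\end{equation}
At each fixed point the volume element satisfies the ODE $\partial_t\,\omega^n=-R\,\omega^n$. Hence
\begin{equation}\label{eq-ode}
\int_0^tR(x,\tau)\,d\tau=\dot\varphi(x,0)-\dot\varphi(x,t).
\end{equation}

The next two lemmas are versions of standard maximum principle arguments from the K\"ahler case. The first one bounds the volume element in terms of the potential.

\begin{lemma}\label{lem-dot}
For all $x\in X$ and $t>0$,
$$\frac{\varphi(x,2t)-\varphi(x,t)}{t}-n\ \le\ \dot\varphi(x,t)\ \le\ \frac{\varphi(x,t)}t+n .$$
\end{lemma}

\begin{proof}
The scalar curvature evolves by $\partial_tR=\operatorname{tr}_\omega\ddb R+|\Ric|^2$, see \cite{GS}. Since $|\Ric|^2\ge R^2/n$, the maximum principle gives $R\ge-n/t$. By \eqref{eq-ode}, the function $\dot\varphi-n\log t$ is nonincreasing in $t$. Thus $\dot\varphi(\tau)\ge\dot\varphi(t)+n\log(\tau/t)$ for $\tau\le t$, and the reverse inequality holds for $\tau\ge t$. Integrating over $[0,t]$ and over $[t,2t]$ proves the lemma.
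\end{proof}

The second one compares the potential with barriers. The use of a singular barrier goes back to Tsuji \cite{Ts}.

\begin{lemma}\label{lem-comp}
There is a constant $C$, depending only on $\omega_0$ and $\Omega$, such that for all $t\ge2$ and every $(\omega_0+t\theta_X)$-psh function $\psi\le0$,
$$\psi-Ct\le\varphi(\cdot,t)\le Ct\log t .$$
\end{lemma}

\begin{proof}
At a spatial maximum of $\varphi(\cdot,\tau)$ we have $\omega(\tau)\le\omega_0+\tau\theta_X$, and so $\dot\varphi\le n\log(1+\tau)+C$. This gives the upper bound.

For the lower bound, define $\ell$ on $[0,t]$ by $\ell(0)=0$ and
$$\ell'(\tau)=n\log\Big(1-\frac\tau t\Big)+\inf_X\log\frac{\omega_0^n}{\Omega}-1 .$$
The function $Z:=\varphi-(\tau/t)\psi-\ell$, with $Z=0$ at $\tau=0$, is lower semicontinuous. Suppose that it has a negative minimum on $X\times[0,t']$ for some $t'<t$, attained at $(x,\tau)$. Then $\tau>0$, $\psi(x)$ is finite, and $\partial_\tau Z(x,\tau)\le0$. By \eqref{eq-test} we have $\omega_0+t\theta_X+(t/\tau)\,\ddb\varphi\ge0$ at this point, that is, $\omega(\tau)\ge(1-\tau/t)\,\omega_0$. Hence
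$$\partial_\tau Z=\dot\varphi-\psi/t-\ell'\ge1,$$
a contradiction. So $Z\ge0$, and letting $\tau\to t$ gives $\varphi(\cdot,t)\ge\psi+\ell(t)\ge\psi-Ct$.
\end{proof}

\begin{remark}\label{rem-semipos}
If $K_X$ is semipositive, we may take $\theta_X\ge0$ and $\psi=0$. The two lemmas then show that the integral \eqref{eq-ode} is $O(\log t)$, in agreement with \eqref{eq-ST}. Thus \eqref{eq-main} can only occur when $K_X$ is nef but not semipositive.
\end{remark}

\section{Examples of Singularities at Infinite Time}\label{sec-examples}

We will now construct the manifold $X$ and prove our two theorems. We keep the notation of Section \ref{sec-barriers} and write line bundles additively.

Let $f_S:S\to\PP^1$ be given by the pencil of lines through $p_1$, and let $F=f_S^*\OO(1)$. Then $F$ is nef, $F^2=0$ and $F\cdot L=2$. An irreducible curve on which $F$ has degree zero is either the exceptional curve over some $p_j$, $j\ge2$, or the strict transform of a line through $p_1$. Since no three of the points are collinear, $L$ has positive degree on all such curves. Hence $L+F$ is ample, by the Nakai--Moishezon criterion.

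Reider's theorem \cite{Re} states that if $\mathcal N$ is nef, $\mathcal N^2\ge5$ and $|K_S+\mathcal N|$ has a base point, then $\mathcal N$ has degree at most $1$ on some nonzero effective divisor. The bundle $\mathcal N=5L+4F$ has square $80$ and degree at least $4$ on every curve, so $|4L+4F|$ has no base points. By Bertini's theorem it contains a smooth curve which avoids $o$ and meets $\Gamma$ transversally. Let $p:B\to S$ be the double cover branched along this curve, and let $f=f_S\circ p$. Then $B$ is a smooth projective surface and
\begin{equation}\label{eq-KB}
K_B=p^*(K_S+2L+2F)=p^*(L+2F).
\end{equation}

Fix $n\ge4$ and consider the vector bundle
$$E:=f^*\OO(1)\oplus f^*\OO(1)\oplus\OO^{\oplus(n-4)}$$
over $B$. Let $s_0,s_1$ be the pull-backs of the homogeneous coordinates of $\PP^1$, and give $f^*\OO(1)$ the metric for which $|s_0|^2+|s_1|^2=1$. To $(\alpha,\beta,w)\in\CC\times\CC\times\CC^{n-4}=\R^{2n-4}$ we associate the holomorphic section
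$$\big(\alpha s_0+\beta s_1,\ -\bar\beta s_0+\bar\alpha s_1,\ w\big)$$
of $E$. At each point of $B$ this defines an $\R$-linear isometry from $\R^{2n-4}$ onto the fiber. Therefore
$$X:=E/\mathbb Z^{2n-4}$$
is a compact complex manifold of dimension $n$. It is diffeomorphic to $B\times\mathbb T$, where the torus $\mathbb T=\R^{2n-4}/\mathbb Z^{2n-4}$ acts by biholomorphisms.

\begin{notation}
We denote by
\begin{itemize}
\item $\pi:X\to B$ the projection, $q:=p\circ\pi:X\to S$, and $D:=q^{-1}(\Gamma)$;
\item $\mathcal V\cong\pi^*E$ the holomorphic subbundle of $TX$ tangent to the fibers of $\pi$;
\item $\mathcal H$ the complementary complex subbundle tangent to the slices $B\times\{\mathrm{pt}\}$, which are holomorphic sections of $\pi$;
\item $\omega_{\mathcal V}$ the semipositive $(1,1)$-form with kernel $\mathcal H$ which is given on $\mathcal V$ by the metric of $E$.
\end{itemize}
\end{notation}

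\begin{lemma}\label{lem-X}
We have $K_X=q^*L$, and every solution of \eqref{eq-crf} on $X$ is immortal. For each K\"ahler form $\omega_B$ on $B$, the metric $\pi^*\omega_B+\omega_{\mathcal V}$ is balanced, that is, its $(n-1)$-st power is closed.
\end{lemma}

\begin{proof}
The exact sequence $0\to\pi^*E\to TX\to\pi^*TB\to0$ and \eqref{eq-KB} give $K_X=\pi^*(K_B-2p^*F)=q^*L$. Given $\omega_0$, choose $a>0$ with $\omega_0>a\,q^*\omega_S$. Since $L$ is nef, the class of $a\omega_S+t\theta$ is K\"ahler for all $t\ge0$. Thus $T=+\infty$ by \eqref{eq-T}.

The $(n-1)$-st power of $\pi^*\omega_B+\omega_{\mathcal V}$ is a linear combination of $\pi^*\omega_B\wedge\omega_{\mathcal V}^{n-2}$ and $\pi^*\omega_B^2\wedge\omega_{\mathcal V}^{n-3}$. The first form is closed, since $\omega_{\mathcal V}^{n-2}$ is a constant multiple of the volume form of $\mathbb T$. In linear coordinates on $\mathbb T$ the coefficients of $\omega_{\mathcal V}$ are functions on $B$. Hence $\pi^*\omega_B^2\wedge d\omega_{\mathcal V}=0$, and the second form is closed as well.
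\end{proof}

From now on $\Omega$ is the volume form which corresponds to the pull-back of the metric on $L$. It is $\mathbb T$-invariant, and $\theta_X=q^*\theta$.

\begin{theorem}\label{thm-scalar}
Let $\omega_0$ be any Hermitian metric on $X$, and let $\omega(t)$, $0\le t<+\infty$, be the solution of the Chern--Ricci flow \eqref{eq-crf}. There are positive constants $c,C$ such that for all large $t$,
\begin{equation}\label{eq-onD}
c\sqrt t\le\int_0^tR(x,\tau)\,d\tau\le C\sqrt t\qquad\text{for all }x\in D,
\end{equation}
and
\begin{equation}\label{eq-offD}
\Big|\int_0^tR(x,\tau)\,d\tau\Big|\le C\log t-2\log|s(q(x))|^2\qquad\text{for all }x\notin D.
\end{equation}
In particular, $\limsup_{t\to+\infty}\sqrt t\,R(x,t)>0$ at every $x\in D$, and no solution on $X$ satisfies \eqref{eq-ST}.
\end{theorem}

\begin{proof}
Since $p$ is finite, there is a smooth function $\chi$ on $B$ such that $\omega_B:=p^*\omega_S+\ddb\chi$ is K\"ahler. Choose $a,A>0$ with
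$$a\,q^*\omega_S\le\omega_0\le A\,(\pi^*\omega_B+\omega_{\mathcal V}).$$
We first transfer the potential to $S$.

\begin{claim}\label{claim-push}
For each $t$, the function
$$\Phi(y):=\max_{q^{-1}(y)}\big(\varphi(\cdot,t)+A\,\pi^*\chi\big)$$
is $(A\omega_S+t\theta)$-psh on $S$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim-push}]
The function $\Phi$ is bounded and upper semicontinuous, so it suffices to verify \eqref{eq-test}. Suppose that $\Phi-\Psi$ has a local maximum at $y$, and let $x\in q^{-1}(y)$ realize $\Phi(y)$. Then $\varphi+A\pi^*\chi-q^*\Psi$ has a local maximum at $x$. For every nonzero $(1,0)$-vector $\xi\in\mathcal H_x$ we have $\omega_{\mathcal V}(\xi)=0$, and hence
$$0<\omega(t)(\xi)\le\big(A\pi^*\omega_B+t\,q^*\theta+\ddb\varphi\big)(\xi)\le q^*\big(A\omega_S+t\theta+\ddb\Psi\big)(\xi).$$
It follows that $dq:\mathcal H_x\to T_yS$ is injective, hence bijective, and that $A\omega_S+t\theta+\ddb\Psi>0$ at $y$.
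\end{proof}

By Lemma \ref{lem-comp} we have $\sup_S\Phi\le Ct\log t$. Proposition \ref{prop-depth}(i) then shows that for large $t$,
\begin{equation}\label{eq-upper}
\varphi(\cdot,t)\le-c_2\,t^{3/2}\qquad\text{on }D,
\end{equation}
with $c_2>0$ independent of $t$. Applying Lemma \ref{lem-comp} to the pull-back of the function in Proposition \ref{prop-depth}(ii), and to $t\,q^*\log|s|^2$, we also obtain
\begin{equation}\label{eq-lower}
\varphi(\cdot,t)\ge-Ct^{3/2}\qquad\text{and}\qquad\varphi(\cdot,t)\ge t\,q^*\log|s|^2-Ct\qquad\text{on }X.
\end{equation}
We insert \eqref{eq-upper}, \eqref{eq-lower} and the bound $\varphi\le Ct\log t$ into Lemma \ref{lem-dot}. This gives
$$-C\sqrt t\le\dot\varphi\le-c_2\sqrt t+n\quad\text{on }D,\qquad 2\,q^*\log|s|^2-C\log t\le\dot\varphi\le C\log t\quad\text{on }X.$$
Now \eqref{eq-onD} and \eqref{eq-offD} follow from \eqref{eq-ode}.
\end{proof}

We turn to the Chern--Ricci curvature and to the curvature tensor $\Rm$ of the Chern connection. All norms are taken with respect to $\omega(t)$. We use the terminology of \cite{CD}, whose condition is stronger than Hamilton's type IIb condition $\sup t|\Rm|=\infty$.

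\begin{definition}
An immortal solution has a type II singularity as $t\to+\infty$ if $|\Rm|$ is unbounded on $X\times[0,+\infty)$.
\end{definition}

\begin{theorem}\label{thm-curv}
Every solution of the Chern--Ricci flow \eqref{eq-crf} on $X$ has a type II singularity as $t\to+\infty$. More precisely, the following hold for some $c>0$.
\begin{enumerate}
\item[(i)] $\int_0^t\sup_X|\Ric(\cdot,\tau)|\,d\tau\ge c\,t$ for all large $t$.
\item[(ii)] $\limsup_{t\to+\infty}t^{-1/2}\sup_X|\Rm(\cdot,t)|>0$.
\item[(iii)] If $\omega_0$ is $\mathbb T$-invariant, then $\sup_X|\Rm(\cdot,t)|\ge e^{c\sqrt t}$ for all large $t$. This applies to $\omega_0=\pi^*\omega_B+\omega_{\mathcal V}$ for any K\"ahler form $\omega_B$, and in that case $\omega(t)$ is balanced for all $t$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $\Sigma$ be the normalization of the nodal curve $p^{-1}(\Gamma)$. It is a double cover of the normalization of $\Gamma$ with eight branch points, so it is connected. Let $\iota:\Sigma\to B\times\{0\}\subset X$ be the natural holomorphic immersion. Choose points $w_0,w_\infty\in\Sigma$ over $z=0$ and $z=\infty$ with $\iota(w_0)=\iota(w_\infty)$. Since $\iota^*\theta_X=-\ddb\log|e|^2$, the function $u:=\iota^*\varphi-t\log|e|^2$ on $\Sigma$ satisfies
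$$\iota^*\omega(t)=\iota^*\omega_0+\ddb u,\qquad u(w_0)-u(w_\infty)=Mt .$$
Write $\iota^*\omega(t)=\mu\,\iota^*\omega_0$. The total area does not depend on $t$, so $\bar\mu:=\max_\Sigma\mu\ge1$. Green's formula on $(\Sigma,\iota^*\omega_0)$ gives
$$Mt\le C+C\sup_{w\in\Sigma}\int_\Sigma\big|\log d(w,\cdot)\big|\,\mu\,\iota^*\omega_0\le C+C\log\bar\mu,$$
where in the last step we split the integral at distance $1/\bar\mu$ from $w$. By \eqref{eq-crf} we have $\log\bar\mu\le\int_0^t\sup_X|\Ric|\,d\tau$, and (i) follows.

For (ii) and (iii), set
$$\kappa(t):=\sup_X|\Rm(\cdot,t)|,\qquad G:=\log\frac{\det(\omega(t)|_{\mathcal V})}{\det(\omega_{\mathcal V}|_{\mathcal V})}.$$

\begin{claim}\label{claim-curv}
For all large $t$,
\begin{equation}\label{eq-key}
c\,t^{3/2}\le\osc_XG(\cdot,t)+t\log\big(1+\kappa(t)\big).
\end{equation}
\end{claim}

\begin{proof}[Proof of Claim \ref{claim-curv}]
The metric which $\omega_{\mathcal V}$ induces on $\det\mathcal V$ has curvature $q^*\eta$, where $\eta$ is the curvature form of $2F$ on $S$. The metric induced by $\omega(t)$ therefore has curvature $q^*\eta-\ddb G$. Since Chern curvature decreases in holomorphic subbundles,
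\begin{equation}\label{eq-sub}
q^*\eta-\ddb G\le C_n\,\kappa(t)\,\omega(t).
\end{equation}

The bundle $L+2F$ is ample, so $\eta+\theta+\ddb\chi_1\ge a_1\omega_S$ for some smooth function $\chi_1$ and some $a_1>0$. Fix $N$ so large that $C_1(Na_1)^{-1/2}\le c_2/2$, with $c_2$ as in \eqref{eq-upper}. Then
$$N\eta+t\theta+N\ddb\chi_1\ge Na_1\,\omega_S+(t-N)\,\theta .$$
By Proposition \ref{prop-depth}(ii), for large $t$ there is an $(N\eta+t\theta)$-psh function $\psi$ on $S$ with
$$\osc_S\psi\le\tfrac12c_2\,t^{3/2}+C.$$

Let $x_0$ be a maximum point of the upper semicontinuous function $Z:=q^*\psi-\varphi+NG$ at time $t$. By \eqref{eq-test}, \eqref{eq-ma} and \eqref{eq-sub}, at $x_0$ we have
$$0\le N q^*\eta+t\theta_X+\ddb(\varphi-NG)\le\big(1+C_nN\kappa(t)\big)\,\omega(t)-\omega_0 .$$
Hence $\dot\varphi(x_0,t)\ge-n\log(1+\kappa(t))-C$, and Lemma \ref{lem-dot} gives
$$-\varphi(x_0,t)\le nt\log\big(1+\kappa(t)\big)+Ct .$$
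Now take any $x\in D$. From \eqref{eq-upper} and $Z(x)\le Z(x_0)$ we obtain
$$c_2t^{3/2}\le-\varphi(x,t)\le\tfrac12c_2\,t^{3/2}+N\osc_XG+nt\log\big(1+\kappa(t)\big)+Ct,$$
which proves \eqref{eq-key}.
\end{proof}

We can now finish the proof of the theorem. By \eqref{eq-crf} we have $|\partial_tG|\le C_n\kappa$, and so $\osc_XG(\cdot,t)\le C+C\int_0^t\kappa\,d\tau$. If $\kappa(t)=o(\sqrt t)$, then the right hand side of \eqref{eq-key} is $o(t^{3/2})$, which is impossible. This proves (ii).

If $\omega_0$ is $\mathbb T$-invariant, then by uniqueness so is $\varphi$. Thus $\varphi$ is a function on $B$, and by \eqref{eq-ma} the difference $\omega(t)-\omega_0$ is the pull-back of a closed form on $B$. In particular $G$ does not depend on $t$, and \eqref{eq-key} gives $\kappa(t)\ge e^{c\sqrt t}$ for large $t$. If $\omega_0=\pi^*\omega_B+\omega_{\mathcal V}$, then $\omega(t)=\pi^*\omega_B(t)+\omega_{\mathcal V}$ with $\omega_B(t)$ K\"ahler, and this metric is balanced by Lemma \ref{lem-X}. This proves (iii).
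\end{proof}

\begin{remark}
The exponent $1/2$ in Theorem \ref{thm-scalar} is exact for the time integral of $R$, or equivalently for the volume element, which lies between $e^{-C\sqrt t}$ and $e^{-c\sqrt t}$ on $D$. We do not claim a pointwise upper bound for $R$, nor that the rates in Theorem \ref{thm-curv} are optimal. Our examples say nothing about \eqref{eq-ST} in dimensions two and three, or when $K_X$ is semiample.
\end{remark}

\end{document}
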